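\documentclass[reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
 \newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{flushleft}
{\Large {\bf Comparison of the domains of transformations given by
improper stochastic integrals}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
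\end{center}

\bigskip
\noindent {\bf Abstract.}
Improper integration of a nonrandom function $f$ with respect to L\'evy
processes gives a transformation $\Phi_f$ of infinitely divisible
distributions with four domains: absolute, ordinary, compensated, and
essential. We study the sixteen inclusions of a domain for $f$ in a domain
for another function $g$. Explicit necessary and sufficient conditions are
found for eight of them when $f$ and $g$ are merely measurable, and for two
more when $g$ is locally square-integrable. The other six are characterized
for integrands having suitable monotone majorants near the endpoints. Without
such a restriction they define non-analytic sets of integrands, so that no
criterion of this kind exists. As applications we determine when the four
domains of one integrand coincide, and when the $\tau$-measure of $f$
determines $\Phi_f$.

\medskip
\noindent {\small 2020 {\it Mathematics Subject Classification}. 60E07,
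60G51, 60H05, 03E15.}

\bigskip
\section{Introduction}

Let $ID$ be the class of infinitely divisible distributions on $\R^d$. To
each $\mu\in ID$ there corresponds a L\'evy process $X^{(\mu)}$, indexed by
$\R$, whose increments over unit intervals have law $\mu$. For a real
measurable function $f$ on $(a,b)$, $-\infty\le a<b\le\infty$, Sato (2007)
defines $\Phi_f(\mu)$ as the law of the limit in probability of
$\int_p^q f(s)X^{(\mu)}(ds)$ as $p\downarrow a$ and $q\uparrow b$. He attaches
to $f$ the domains $\D^0(\Phi_f)$, $\D(\Phi_f)$, $\D(\Phi_{f,\cc})$, and
$\D(\Phi_{f,\es})$, which we abbreviate to
\begin{equation}\label{chain}
\D^0_f\subset\D_f\subset\D^{\cc}_f\subset\D^{\es}_f .
\end{equation}
Membership of $\mu$ in any of them requires that $f$ be locally
$X^{(\mu)}$-integrable on $(a,b)$. In addition, $\mu\in\D_f$ means that the
limit exists, and $\mu\in\D_f^0$ that
$\int_a^b|\log\widehat\mu(f(s)z)|ds<\infty$ for all $z$. Further,
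$\mu\in\D_f^{\cc}$ means that $\mu*\delta_{-\theta}\in\D_f$ for some
$\theta\in\R^d$, and $\mu\in\D_f^{\es}$ that the limit exists after
subtraction of nonrandom vectors depending on $p,q$.

The theorems in Section 6 of Sato (2007) tell when $\D^0_g$ or $\D^{\es}_g$
contains all of $ID$, and when it contains the class $ID_{\mathrm{AB}}$ of
laws of L\'evy processes of finite variation. These two classes are domains
themselves: they equal $\D_f^{\es}$ for $f(s)=1$ and for $f(s)=s^{-1}$ on
$(0,1)$. The theorems are thus instances of the problem of deciding, for any
pair $f,g$, whether a given domain of $f$ lies in a given domain of $g$. That
problem is the subject of this paper.

The closest earlier result is due to Barndorff-Nielsen, Rosi\'nski, and
Thorbj\o rnsen (2008). Put
\begin{equation}\label{psi}
\psi_f(r)=\int_a^b \bigl(r^2f(s)^2\land1\bigr)ds,\qquad r>0.
\end{equation}
For the associated transformations of L\'evy measures they show that
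inclusion of domains is equivalent to $\psi_g\le C\psi_f$. In substance this
decides $\D_f^{\es}\subset\D_g^{\es}$ for locally square-integrable
integrands, the case in which location parameters play no part. For the other
domains, Sato (2006b) proves that $|g|\le|f|$ implies $\D^0_f\subset\D^0_g$,
and that the corresponding statements for $\D_f$ and $\D^{\cc}_f$ are false.
Special families are treated in Sato (2006a, 2007, 2013), the case
$f(s)\asymp s^{-1}$ being the delicate one. Recently Zhao (2026,
Theorem 15.4) has shown that a log-periodic perturbation of $(1+s)^{-1}$
leaves all four domains unchanged.

In Section 2 we describe the domains by spaces of functions of one variable.
Sections 3--5 treat the sixteen inclusions as follows.
\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
$\subset$ & $\D^0_g$ & $\D_g$ or $\D_g^{\cc}$ & $\D^{\es}_g$\\ \hline
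$\D^0_f$ & Theorem \ref{t:abs} & Theorem \ref{t:abs} & Theorem \ref{t:abs}\\
$\D_f$ or $\D^{\cc}_f$ & Theorems \ref{t:M0}, \ref{t:no} &
Theorems \ref{t:M1}, \ref{t:no} & Theorem \ref{t:abs}\\
$\D^{\es}_f$ & Theorem \ref{t:es} & Theorem \ref{t:es} & Theorem \ref{t:es}
\end{tabular}
\smallskip
\end{center}
The first and last rows are settled for measurable $f$ and $g$, and the rest
of the last column for locally square-integrable $g$. Theorems 6.1, 6.4, and
6.5 of Sato (2007) are special cases. The remaining six inclusions are
characterized in Section 4 under a condition (M), which holds whenever $|f|$
is locally square-integrable and comparable to a monotone function near each
endpoint. One would like to remove (M) altogether. Section 5 shows that this is
impossible: even for nonnegative $f$ and one fixed decreasing $g$, these six
inclusions are not Borel, or even analytic, conditions on $f$.

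Section 6 determines when each inclusion in \eqref{chain} is an equality. Of
the eight conceivable patterns exactly seven occur. Section 7 concerns the
image $\tau$ of Lebesgue measure under $f$. Sato (2007) asked whether $\tau$
determines $\Phi_f$ and its domains, and gave a sufficient condition and a
counterexample for $\D_f$. We give necessary and sufficient conditions. In
these two sections the integrands are locally square-integrable.

Some of our tools are borrowed from other subjects. Testing an inequality on
level sets is the method of Maz'ya (1985) for Sobolev inequalities. The use of
the closed graph and Hahn--Banach theorems to compare convergence domains
comes from summability theory; see Wilansky (1984). Excluding a
characterization by descriptive set theory follows the example of the
Kaufman--Solovay theorem on sets of uniqueness; see Kechris (1995).

We fix the following conventions. The triplet $(A,\nu,\gamma)$ of $\mu$ is
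defined by
\[
\log\widehat\mu(z)=-\frac12\langle z,Az\rangle+\int_{\R^d}\Bigl(
e^{i\langle z,x\rangle}-1-\frac{i\langle z,x\rangle}{1+|x|^2}\Bigr)\nu(dx)
+i\langle\gamma,z\rangle .
\]
The class $ID_0$ is defined by $A=0$, and $ID_{\mathrm{AB}}$ by $A=0$ and
$\int(|x|\land1)\nu(dx)<\infty$. The function $f$ is defined on $(a,b)$, and
$g$ on $(a',b')$. We always assume
\[
0<\psi_f(1)<\infty,\qquad 0<\psi_g(1)<\infty .
\]
This excludes only trivial cases. If $\psi_f(1)=0$, then all domains equal
$ID$. If $\psi_f(1)=\infty$, then each domain is $\{\delta_0\}$ or
$\{\delta_\gamma\colon\gamma\in\R^d\}$; see Theorem 6.11 and Remark 6.12 of
Sato (2007). A function $u$ on $(a,b)$ is called {\em improperly integrable}
if it is locally integrable and $\int_p^qu\,ds$ has a finite limit as
$p\downarrow a$, $q\uparrow b$. The letter $K$ denotes a compact subinterval
of the interval on which the integrand in question is defined. Constants $C$
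may depend on $f$ and $g$ and may change from line to line.

\section{Truncated means and description of the domains}

Let $k(u)=u\land u^{-1}$ and
\[
w_f(r)=\psi_f(r)/r=\int_a^b|f(s)|\,k(r|f(s)|)\,ds .
\]
This function is continuous. Since $k(uv)\ge k(u)k(v)$, we have
\begin{equation}\label{wlow}
w_f(r)\ge w_f(1)k(r),\quad\text{that is,}\quad
\psi_f(r)\ge\psi_f(1)(r^2\land1).
\end{equation}
Let $\M$ be the space of right-continuous real functions on $(0,\infty)$ of
locally bounded variation, and $\M_0$ the subspace of those with compact
support in $(0,\infty)$. For $m\in\M$ put
\[
\|m\|_f=|m(1)|+\int_{(0,\infty)}w_f\,|dm|,\qquad
f[m](s)=f(s)\,m(1/|f(s)|),
\]
with $f[m](s)=0$ where $f(s)=0$. Then $V_f=\{m\in\M\colon\|m\|_f<\infty\}$ is
a Banach space, in which convergence implies pointwise convergence.

\begin{defn}
Let $E_f^{\es}$, $E_f$, and $E_f^0$ be the spaces of $m\in V_f$ for which
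$f[m]$ is locally integrable, improperly integrable, and integrable,
respectively. Let $E_f^{\cc}$ be the space of $m\in E^{\es}_f$ such that
$m-\theta\in E_f$ for some $\theta\in\R$.
\end{defn}

A superscript $*$ or $\sharp$ will stand for any one of the four kinds of
domains and spaces. The functions $\chi_0=1_{(0,1)}$ and
$\chi_\infty=1_{[1,\infty)}$ belong to $V_f$. Since
$f[\chi_0]=f1_{\{|f|>1\}}$ and $f[\chi_\infty]=f1_{\{|f|\le1\}}$, their
membership of $E^*_f$ is a matter of convergence of ordinary integrals. For
$\mu$ with triplet $(A,\nu,\gamma)$ define the truncated mean
\[
m_\mu(t)=\gamma+\int_{\R^d}x\Bigl(1_{\{|x|\le t\}}-\frac1{1+|x|^2}\Bigr)
\nu(dx),\qquad t>0.
\]

\begin{prop}\label{p:red}
{\rm(i)} We have $\mu\in\D^*_f$ if and only if
\begin{equation}\label{basic}
\int_a^bf(s)^2\,\mathrm{tr}\,A\,ds+\int_{\R^d}\psi_f(|x|)\nu(dx)<\infty
\end{equation}
and all coordinates of $m_\mu$ belong to $E^*_f$.

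{\rm(ii)} For each $m\in V_f$ there is $\mu\in ID_0$ satisfying \eqref{basic}
with $m_\mu=me_1$, where $e_1$ is the first coordinate vector.
\end{prop}

\begin{proof}
(i) Let
\[
\Gamma(s)=f(s)\gamma+\int_{\R^d}f(s)x\Bigl(\frac1{1+|f(s)x|^2}
-\frac1{1+|x|^2}\Bigr)\nu(dx).
\]
By Theorems 2.6, 3.5, 3.6, and 4.2 of Sato (2007), $\mu$ belongs to
$\D_f^{\es}$, $\D_f$, or $\D_f^0$ if and only if \eqref{basic} holds and
$\Gamma$ is locally integrable, improperly integrable, or integrable,
respectively. Now
\begin{equation}\label{Gamma}
\Gamma=f[m_\mu]+\rho_\nu\circ f,\qquad
\rho_\nu(u)=\int_{\R^d}ux\Bigl(\frac1{1+|ux|^2}-1_{\{|ux|\le1\}}\Bigr)\nu(dx),
\end{equation}
and $|\rho_\nu(u)|\le\int(|ux|^2\land1)\nu(dx)$. So $\rho_\nu\circ f$ is
integrable under \eqref{basic}. Since
$m_\mu(t)-m_\mu(r)=\int_{r<|x|\le t}x\,\nu(dx)$, condition \eqref{basic} also
puts the coordinates of $m_\mu$ in $V_f$. This proves three cases. The
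compensated case follows from $m_{\mu*\delta_{-\theta}}=m_\mu-\theta$.

(ii) Let $\nu$ be the sum of the images of the two measures
$r^{-1}(dm)^{\pm}(dr)$ under $r\mapsto\pm re_1$. Then
$\int\psi_f(|x|)\nu(dx)=\int w_f|dm|$, so $\nu$ is a L\'evy measure by
\eqref{wlow}. Choose $\gamma$ so that $m_\mu(1)=m(1)e_1$.
\end{proof}

We use the seminorms
\[
S_f(m)=\int_a^b|f[m]|ds,\quad S_{f,K}(m)=\int_K|f[m]|ds,\quad
N_f(m)=\sup_{a<p<q<b}\Bigl|\int_p^qf[m]ds\Bigr|.
\]

\begin{lem}\label{l:key}
Let $m\in V_f$.

{\rm(i)} Each of the quantities $2S_f(m)$ and
$\int_0^\infty w_f(r)|m(r)|\,dr/r$ is at most the other plus $\int w_f|dm|$.
In particular, $\M_0\subset E^0_f$.

{\rm(ii)} If $f$ is square-integrable on $K$, then
$S_{f,K}(m)\le C_K\|m\|_f$. Thus $E^{\es}_f=V_f$ if $f$ is locally
square-integrable.
\end{lem}

\begin{proof}
Bound $|m(r)-m(t)|$ by the variation of $m$ between $r$ and $t$. Fubini's
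theorem gives $\int k(r/t)|m(r)-m(t)|\,dr/r\le\int k(u/t)|dm|(u)$. As
$\int k(r/t)\,dr/r=2$, the quantities
\begin{equation}\label{point}
2|m(t)|\ \text{ and }\ \int_0^\infty k(r/t)|m(r)|\frac{dr}r
\quad\text{differ by at most}\quad\int k(u/t)|dm|(u).
\end{equation}
Put $t=1/|f(s)|$, multiply by $|f(s)|$, and integrate in $s$. This gives (i).
For (ii), note that $w_{f1_K}\le C_Kk$. Apply (i) to $f1_K$, then
\eqref{point} with $t=1$, and then \eqref{wlow}.
\end{proof}

Define families of seminorms by
\[
\mathcal N^0_f=\{S_f\},\qquad \mathcal N_f^{\es}=\{S_{f,K}\colon K\subset(a,b)\},
\qquad\mathcal N_f=\mathcal N_f^{\cc}=\mathcal N_f^{\es}\cup\{N_f\}.
\]
With $\|\cdot\|_f$ and these families, $E_f^0$, $E_f^{\es}$, and $E_f$ are
Fr\'echet spaces. Indeed, $L^1$ and $L^1_{\mathrm{loc}}$ are complete, and the
existence of limits at $a$ and $b$ survives uniform convergence of
primitives. The space $E_f^{\cc}$ equals $E_f+\R$ if $f$ is locally
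integrable, and $E_f$ otherwise. So it is either $E_f$ or the direct sum
$E_f\oplus\R$, and it is a Fr\'echet space accordingly.

A {\em step function} is a finite linear combination of indicators of
intervals $[r,R)$ with $0<r<R<\infty$. Let $\I$ be the family of those
intervals for which $R\le1$ or $r\ge1$. For $I=[r,R)\in\I$ we write
\[
w_f(\partial I)=w_f(r)+w_f(R),
\]
so that $w_f(\partial I)\le\|1_I\|_f\le Cw_f(\partial I)$. We write $N(I)$ for
$N(1_I)$ when $N$ is a seminorm. For instance,
\[
S_f(I)=\int_a^b|f|1_{\{1/R<|f|\le1/r\}}ds,\qquad
N_f(I)=\sup_{p<q}\Bigl|\int_p^qf1_{\{1/R<|f|\le1/r\}}ds\Bigr|.
\]

\begin{rem}\label{r:step}
Every $m\in\M_0$ is a uniform limit of step functions $m_n$, supported in a
fixed compact set, with $\limsup\|m_n\|_f\le\|m\|_f$. To see this, take
suitable fine partitions containing the point $1$, replace $m$ on each cell by
its value at the left endpoint, and use the continuity of $w_f$. Then
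$S_f(m_n-m)+S_g(m_n-m)\to0$. Hence an inequality
$N(m)\le C(\|m\|_f+\widetilde N(m))$ on $\M_0$, with seminorms
$N,\widetilde N\le C(S_f+S_g)$, need only be proved for step functions.
\end{rem}

\begin{lem}\label{l:level}
Let $N\le C(S_f+S_g)$ be a seminorm on $\M_0$, and let $K$ be possibly empty.
If $N(I)\le C_1(w_f(\partial I)+S_{f,K}(I))$ for all $I\in\I$, then
$N(m)\le CC_1(\|m\|_f+S_{f,K}(m))$ for all $m\in\M_0$.
\end{lem}

\begin{proof}
For a step function, the formula
$m=\int_0^\infty(1_{\{m>\lambda\}}-1_{\{m<-\lambda\}})d\lambda$ is a finite
linear combination. Decompose the level sets into their components $I$.
Summing $w_f(\partial I)$ or $S_{f,K}(I)$ over the components and integrating
in $\lambda$, we get $\int w_f|dm|$ or $S_{f,K}(m)$, respectively. Splitting
the components at $1$, so as to obtain members of $\I$, adds at most
$2w_f(1)|m(1)|$. Now use the triangle inequality and Remark \ref{r:step}.
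\end{proof}

\begin{lem}\label{l:alt}
Let $m\in V_f$. Either $\liminf_{r\to\infty}w_f(r)|m(r)|=0$, or both $m$ and
$1/m$ have bounded variation on some $[r_0,\infty)$. Put $m^r=m1_{[r,\infty)}$
in the first case and $m^r=(m-m(r))1_{[r,\infty)}$ in the second. Then
$\|m^r\|_f\to0$ along a sequence $r\to\infty$. The same holds for
$r\downarrow0$, with intervals $(0,r)$ in place of $[r,\infty)$.
\end{lem}

\begin{proof}
Suppose that $w_f|m|\ge c>0$ on $[r_0,\infty)$. Increase $r_0$ until
$\int_{(r_0,\infty)}w_f|dm|\le c/4$. Let $v$ be the variation of $m$ on
$[r_0,R]$. Then
\[
v\le c^{-1}\int_{(r_0,R]}|m|\,w_f\,|dm|\le(|m(r_0)|+v)/4 ,
\]
so $v\le|m(r_0)|/3$ for every $R$. Hence $m$ has bounded variation and is
bounded away from $0$ on $[r_0,\infty)$. For $r>1$, the norm $\|m^r\|_f$ equals
$\int_{(r,\infty)}w_f|dm|$, plus $w_f(r)|m(r)|$ in the first case. The
argument at $0$ is the same.
\end{proof}

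\section{Inclusions for general integrands}

\begin{thm}\label{t:abs}
The following statements are equivalent.

{\rm(a)}\quad $\D^0_f\subset\D^0_g$.

{\rm(b)}\quad $\D^0_f\cap ID_0\subset\D^{\es}_g$.

{\rm(c)}\quad There is $C$ such that
\begin{equation}\label{dom}
\psi_g(r)\le C\psi_f(r)\quad\text{for all }r>0.
\end{equation}
If $g$ is locally square-integrable, they are also equivalent to

{\rm(d)}\quad $\D^{\es}_f\subset\D^{\es}_g$.
\end{thm}

By \eqref{chain}, condition \eqref{dom} is therefore necessary for each of
the sixteen inclusions. It is sufficient for the four inclusions of $\D^0_f$
and, if $g$ is locally square-integrable, for the four inclusions in
$\D_g^{\es}$. The equivalence of (c) and (d) is essentially the result of
Barndorff-Nielsen, Rosi\'nski, and Thorbj\o rnsen (2008).

\begin{proof}[Proof of Theorem \ref{t:abs}]
Assume (c). Since $\int f^2ds=\lim_{r\downarrow0}r^{-2}\psi_f(r)$, condition
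\eqref{basic} for $f$ implies \eqref{basic} for $g$. Also $V_f\subset V_g$,
and Lemma \ref{l:key} (i) gives $E_f^0\subset E^0_g$. Thus (a) follows from
Proposition \ref{p:red}. If $g$ is locally square-integrable, then
$E_g^{\es}=V_g$ and (d) follows too. Each of (a) and (d) implies (b).

If (c) fails, choose $r_n$ with $\psi_g(r_n)\ge n\psi_f(r_n)$ and put
\[
\nu=\sum_{n=1}^\infty n^{-2}\psi_f(r_n)^{-1}(\delta_{r_ne_1}+\delta_{-r_ne_1}).
\]
This is a L\'evy measure by \eqref{wlow}. The distribution $\mu$ with triplet
$(0,\nu,0)$ has $m_\mu=0$, and it satisfies \eqref{basic} for $f$ but not for
$g$. So (b) fails.
\end{proof}

Combining the theorem with Proposition \ref{p:red}, we see that
\begin{equation}\label{reduce}
\D_f^\sharp\subset\D_g^*\quad\Longleftrightarrow\quad
\text{\eqref{dom} holds and }E_f^\sharp\subset E^*_g .
\end{equation}
Let us call $E_f^\sharp$ {\em regular} if $\M_0$, together with those of
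$\chi_0,\chi_\infty$ that belong to $E_f^\sharp$, spans a dense subspace.

\begin{lem}\label{l:prin}
{\rm(i)} The space $E_f^{\es}$ is regular.

{\rm(ii)} Suppose that $E_f^\sharp$ is regular and \eqref{dom} holds. Then
$E_f^\sharp\subset E_g^*$ if and only if
$\{\chi_0,\chi_\infty\}\cap E_f^\sharp\subset E_g^*$ and every
$N\in\mathcal N_g^*$ is continuous on $\M_0$ for the topology of
$E_f^\sharp$.
\end{lem}

\begin{proof}
(i) Let $m\in E^{\es}_f$, and take $m^r$ as in Lemma \ref{l:alt}. In the first
case $S_{f,K}(m^r)\to0$ by dominated convergence. In the second case $|m|$ is
bounded below near the end in question, so the corresponding function
$\chi_0$ or $\chi_\infty$ lies in $E_f^{\es}$. As $m^r\to0$ uniformly, we again
have $S_{f,K}(m^r)\to0$. Subtracting $m^r$ at both ends leaves an element of
the required span.

(ii) If $E_f^\sharp\subset E_g^*$, then the inclusion map has closed graph,
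since convergence in either space implies pointwise convergence. It is
therefore continuous, and necessity follows. Conversely, let $Z$ be the
closure of $\M_0$ in $E_f^\sharp$. The continuity assumption, \eqref{dom}, and
completeness give $Z\subset E^*_g$. The sum of $Z$ and the span of
$\{\chi_0,\chi_\infty\}\cap E_f^\sharp$ is closed, because that span is
finite-dimensional. It is also dense, so it equals $E_f^\sharp$.
\end{proof}

\begin{thm}\label{t:es}
We have $\D^{\es}_f\subset\D^*_g$ if and only if \eqref{dom} and the following
two conditions hold.

{\rm(1)} $\chi_\infty\in E^*_g$ and, if $f$ is locally integrable,
$\chi_0\in E_g^*$.

{\rm(2)} For each $N\in\mathcal N^*_g$ there are $C$ and $K\subset(a,b)$ such
that
\[
N(I)\le C\bigl(w_f(\partial I)+S_{f,K}(I)\bigr)\quad\text{for all }I\in\I .
\]
If $f$ and $g$ are locally square-integrable, then {\rm(2)} can be replaced by
$S_g(I)\le Cw_f(\partial I)$ in the case of $\D^0_g$, and by
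$N_g(I)\le Cw_f(\partial I)$ in the cases of $\D_g$ and $\D_g^{\cc}$.
\end{thm}

\begin{proof}
We always have $\chi_\infty\in E^{\es}_f$, while $\chi_0\in E^{\es}_f$ means
that $f$ is locally integrable. By Lemma \ref{l:level}, (2) is the continuity
condition of Lemma \ref{l:prin} (ii). Now use \eqref{reduce}. The last
assertion follows from Lemma \ref{l:key} (ii).
\end{proof}

If $f=1$ on $(0,1)$, then $\psi_f(r)=r^2\land1$, and \eqref{dom} says that
$\int g^2ds$ and $\int1_{\{g\ne0\}}ds$ are finite. So Theorem \ref{t:abs}
contains Theorem 6.1 of Sato (2007). His Theorems 6.4 and 6.5 concern
$ID_{\mathrm{AB}}\subset\D^{\es}_g$ and $ID_{\mathrm{AB}}\subset\D^0_g$. They
are (i) and (iv) below, and (ii) and (iii) are the two cases between them.

\begin{cor}
{\rm(i)} $ID_{\mathrm{AB}}\subset\D_g^{\es}$ if and only if $g$ is locally
integrable and $\psi_g(r)\le C(r\land1)$.

Assume that these conditions hold. Then:

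{\rm(ii)} $ID_{\mathrm{AB}}\subset\D_g^{\cc}$ if and only if\/
$\sup_{p,q,t}\bigl|\int_p^qg1_{\{|g|\le t\}}ds\bigr|<\infty$.

{\rm(iii)} $ID_{\mathrm{AB}}\subset\D_g$ if and only if this supremum is finite
and $g$ is improperly integrable.

{\rm(iv)} $ID_{\mathrm{AB}}\subset\D_g^0$ if and only if $g$ is integrable.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:es} with $f(s)=s^{-1}$ on $(0,1)$. Here $w_f(r)=2-r$ for
$r\le1$ and $w_f(r)=1/r$ for $r\ge1$. The conditions in (i) are necessary by
(1) and \eqref{dom}. Under them the set $\{g\neq0\}$ has finite measure. Hence
$\chi_\infty\in E_g^0$, $\chi_0=1-\chi_\infty\in E^{\cc}_g$, and
$S_g([r,R))\le C/r$ for $r\ge1$. For $I\subset(0,1)$, condition (2) just says
that $N(I)$ is bounded. The four assertions follow.
\end{proof}

\section{Integrands with monotone majorants}

\begin{defn}
We say that $f$ satisfies {\em Condition} (M) if it is locally
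square-integrable and there are intervals $J_1=(a,a_0)$, $J_2=(b_0,b)$,
$a<a_0\le b_0<b$, and a real-valued function $\varphi\ge|f|$ on $J_1\cup J_2$,
monotone on each $J_i$, such that $\psi_\varphi\le C\psi_f$. We put
$\varphi=0$ on $[a_0,b_0]$.
\end{defn}

No restriction is placed on the sign of $f$. Besides the functions mentioned
in Section 1, an example is $s^{-1}\sin s$ on $(0,\infty)$.

{\em Throughout this section $f$ satisfies} (M). Then $E_f$ is a Banach space
with norm $\tn m=\|m\|_f+N_f(m)$. Since $E_f^{\cc}=E_f+\R$, we have
\[
\D_f^{\cc}\subset\D^*_g\quad\Longleftrightarrow\quad
\D_f\subset\D_g^*\ \text{ and }\ 1\in E^*_g .
\]
So the next two theorems cover all six remaining inclusions.

\begin{thm}\label{t:M0}
We have $\D_f\subset\D^0_g$ if and only if \eqref{dom} holds,
$\{\chi_0,\chi_\infty\}\cap E_f\subset E_g^0$, and there is $C$ such that
\begin{equation}\label{packing}
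\sum_{j=1}^n\frac{\bigl(S_g(I_j)-Cw_f(\partial I_j)\bigr)^+}{N_f(I_j)}\le C
\end{equation}
for all finite families of disjoint intervals $I_j\in\I$. Here $0/0=0$, and
$x/0=\infty$ for $x>0$.
\end{thm}

\begin{thm}\label{t:M1}
Suppose that $g$ also satisfies {\rm(M)}. Fix $c'\in(a',b')$ and put
$g_1=g1_{(a',c')}$, $g_2=g1_{(c',b')}$. Then $\D_f\subset\D_g$
$[$resp.\ $\D_f\subset\D_g^{\cc}]$ if and only if \eqref{dom} and the following
three conditions hold.

{\rm(1)} $\{\chi_0,\chi_\infty\}\cap E_f$ is contained in $E_g$
$[$resp.\ $E^{\cc}_g]$.

{\rm(2)} $N_g(I)\le C(N_f(I)+w_f(\partial I))$ for all $I\in\I$.

{\rm(3)} There are functions $\beta_1,\beta_2$ of bounded variation on $(a,b)$
such that
\[
\Bigl|\int_{a'}^{b'}g_i[1_I]\,ds-\int_a^b\beta_i\,f[1_I]\,ds\Bigr|
\le Cw_f(\partial I)\quad\text{for all $I\in\I$ and $i=1,2$}.
\]
\end{thm}

Two lemmas are needed for the proofs. Put
$f\langle m\rangle(s)=f(s)m(1/\varphi(s))$, with value $0$ where
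$\varphi(s)=0$. Let $N_f'(m)$ be the supremum of
$|\int_Lf\langle m\rangle ds|$ over the compact intervals $L$ contained in
$J_1$ or in $J_2$. For a function $h$ on an interval $I$, let $|h|_I$ be the
sum of $\sup_I|h|$ and the variation of $h$ on $I$.

\begin{lem}\label{l:M}
Let $m\in V_f$.

{\rm(i)} $\int_a^b|f[m]-f\langle m\rangle|ds\le C\|m\|_f$. Hence
$N_f'(m)\le N_f(m)+C\|m\|_f$ and $N_f(m)\le2N_f'(m)+C\|m\|_f$.

{\rm(ii)} If $I\subset(0,\infty)$ is an interval and $|h|_I<\infty$, then
$N'_f(hm1_I)\le|h|_IN'_f(m)$. If $f\langle m\rangle$ is improperly integrable,
so is $f\langle hm1_I\rangle$.

{\rm(iii)} The space $E_f$ is regular.
\end{lem}

\begin{proof}
(i) On $[a_0,b_0]$ use Lemma \ref{l:key} (ii). The integral over
$J_1\cup J_2$ is at most
\[
\int|dm|(t)\int_a^b|f|\,1_{\{|f|\le1/t<\varphi\}}ds
\le\int\frac{\psi_\varphi(t)}t\,|dm|(t)\le C\|m\|_f .
\]

(ii) The set $\{s\in J_i\colon\varphi(s)>0,\ 1/\varphi(s)\in I\}$ is an
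interval. On it, the supremum of $|h(1/\varphi)|$ and the variation of
$h(1/\varphi)$ add up to at most $|h|_I$. Integration by parts gives the
inequality, and also the Cauchy criterion for the improper integral.

(iii) Let $m\in E_f$, and take $m^r$ as in Lemma \ref{l:alt}. In the first
case, $f\langle m^r\rangle$ is, on each $J_i$, the restriction of
$f\langle m\rangle$ to an interval, and these intervals decrease to the empty
set. The primitive of $f\langle m\rangle$ extends continuously to
$[a,b]\subset[-\infty,\infty]$, so $N'_f(m^r)\to0$. In the second case, (ii)
with $h=1/m$ shows that the corresponding function $\chi=\chi_0$ or
$\chi_\infty$ lies in $E_f$. Applying (ii) to $\chi$ with $h=m-m(r)$, we get
$N'_f(m^r)\to0$ again. By (i), $\tn{m^r}\to0$ along a sequence. Subtract $m^r$
at both ends.
\end{proof}

The second lemma cuts a step function into pieces on which it acts like a
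constant.

\begin{lem}\label{l:cut}
For each step function $m$ there are disjoint intervals $I_1,\dots,I_n\in\I$,
outside of which $m=0$, and numbers $c_j\ne0$, such that $|m/c_j|_{I_j}\le12$,
$|c_j/m|_{I_j}\le12$, and
\begin{equation}\label{cut}
\sum_j|c_j|w_f(\partial I_j)\le C\|m\|_f,\qquad
\max_j|c_j|N_f(I_j)\le C\tn m .
\end{equation}
\end{lem}

\begin{proof}
Let $t_1<t_2<\cdots$ be the jump points of $m$, and put
\[
d_l=\frac{|m(t_l)-m(t_l-)|}{|m(t_l)|+|m(t_l-)|},\qquad
\sigma_l=d_1+\dots+d_l,\quad\sigma_0=0 .
\]
Let $U$ be uniformly distributed on $[0,1/2)$. Call $t_l$ a cut if
$(\sigma_{l-1},\sigma_l]$ meets $U+\frac12\mathbb Z$. This has probability at
most $2d_l$. Hence, for some value of $U$,
\[
\sum_{t\text{ a cut}}w_f(t)\bigl(|m(t)|+|m(t-)|\bigr)\le2\int w_f|dm| .
\]
Declare the point $1$ to be a cut as well; the sum is still at most
$C\|m\|_f$.

Strictly between two successive cuts, the $d_l$ add up to less than $1/2$.
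Thus $m$ is zero or of one strict sign there. In the latter case $\log|m|$ has
variation at most $3/2$, because $\log((1+x)/(1-x))\le3x$ for $0\le x\le1/2$.
Let the $I_j$ be the intervals $[r,R)$ between successive cuts on which
$m\neq0$, and let $c_j=m(r)$. As $\frac52e^{3/2}<12$, all assertions except the
last follow. Finally, Lemma \ref{l:M} (ii) with $h=c_j/m$ gives
$|c_j|N'_f(I_j)\le12N'_f(m)$, and Lemma \ref{l:M} (i) turns this into the second
inequality of \eqref{cut}.
\end{proof}

We record one more consequence of the monotonicity of $\varphi$. Suppose that
$m\in\M_0$ vanishes outside disjoint intervals $I_1,\dots,I_n\in\I$, numbered
from left to right. Their preimages in $J_i$ under $1/\varphi$ are intervals
lying in monotone order. An interval $L\subset J_i$ contains all those lying
between the first and the last that it meets. Therefore
\begin{equation}\label{runs}
N'_f(m)\le\max_{i,H}\Bigl|\int_{J_i}f\langle m1_H\rangle ds\Bigr|
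+2\max_jN'_f(m1_{I_j}),
\end{equation}
where $H$ runs over the unions of consecutive $I_j$.

\begin{proof}[Proof of Theorem \ref{t:M0}]
By \eqref{reduce} and Lemmas \ref{l:prin} (ii) and \ref{l:M} (iii), it suffices
to show that \eqref{packing} is equivalent to
\begin{equation}\label{Sg}
S_g(m)\le C\tn m\quad\text{for }m\in\M_0 .
\end{equation}
Assume \eqref{packing}. For a step function $m$, Lemma \ref{l:cut} gives
\[
S_g(m)\le12\sum_j|c_j|S_g(I_j)\le C\max_j|c_j|N_f(I_j)
+C\sum_j|c_j|w_f(\partial I_j)\le C\tn m ,
\]
and \eqref{Sg} follows by Remark \ref{r:step}.

Assume \eqref{Sg}. Number the given intervals from left to right. Take
$c_j\ge0$ with $c_jN_f(I_j)\le1$, and put $W=\sum_jc_jw_f(\partial I_j)$. Then
$c_jN_f'(I_j)\le1+CW$. So the vectors
$v_j=(c_j\int_{J_i}f\langle1_{I_j}\rangle ds)_{i=1,2}$ have maximum norm at
most $1+CW$. B\'ar\'any and Grinberg (1981) show that, for any finite sequence
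in the unit ball of an $l$-dimensional normed space, signs can be chosen so that
all signed partial sums have norm at most $2l$. Choose such signs
$\varepsilon_j$ for the vectors $v_j/(1+CW)$, and let
$m=\sum_j\varepsilon_jc_j1_{I_j}$. Then $\|m\|_f\le CW$, and
$N_f'(m)\le10(1+CW)$ by \eqref{runs}. Hence
\[
\sum_jc_jS_g(I_j)=S_g(m)\le C(1+W),\quad\text{that is,}\quad
\sum_jc_j\bigl(S_g(I_j)-Cw_f(\partial I_j)\bigr)\le C .
\]
Take $c_j=0$ when the bracket is not positive. Otherwise take
$c_j=1/N_f(I_j)$, or $c_j$ arbitrarily large if $N_f(I_j)=0$. We obtain
\eqref{packing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:M1}]
We may assume \eqref{dom}. The seminorms $S_{g,K}$ are then continuous on
$V_f$ by Lemma \ref{l:key} (ii). As in the preceding proof, it suffices to
show that (2) and (3) together are equivalent to
\begin{equation}\label{Ng}
N_g(m)\le C\tn m\quad\text{for }m\in\M_0 .
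\end{equation}

Assume \eqref{Ng}. Then (2) is clear. For $m\in\M_0$ the function
$F_m(q)=\int_a^qf[m]ds$ is continuous on the compact interval
$[a,b]\subset[-\infty,\infty]$, and
$|\int g_i[m]ds|\le C(\|m\|_f+\sup|F_m|)$. Apply the Hahn--Banach theorem to
the subspace $\{(m,F_m)\colon m\in\M_0\}$ of $V_f\times C[a,b]$. We get a
bounded linear functional $\ell_i$ on $V_f$ and a finite signed measure
$\lambda_i$ on $[a,b]$ such that
\[
\int_{a'}^{b'}g_i[m]ds=\ell_i(m)+\int F_m\,d\lambda_i
=\ell_i(m)+\int_a^b\lambda_i([s,b])f[m](s)\,ds .
\]
Thus (3) holds with $\beta_i(s)=\lambda_i([s,b])$.

Assume (2) and (3). Lemma \ref{l:level} gives
$|\int g_i[m]ds-\int\beta_if[m]ds|\le C\|m\|_f$ on $\M_0$, and integration by
parts gives $|\int\beta_if[m]ds|\le CN_f(m)$. Let $J_1',J_2'$ be the intervals
in Condition (M) for $g$. By Lemmas \ref{l:key} (ii) and \ref{l:M} (i) for
$g$, it follows that
\begin{equation}\label{whole}
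\Bigl|\int_{J_i'}g\langle m\rangle ds\Bigr|\le C\tn m\quad\text{for }m\in\M_0 .
\end{equation}
Let $m$ be a step function, decomposed as in Lemma \ref{l:cut}, and let $H$
be a union of consecutive $I_j$. Then $m1_H$ is the restriction of $m$ to an
interval, so $N'_f(m1_H)\le N_f'(m)$. Also $\|m1_H\|_f\le C\|m\|_f$ by
\eqref{cut}. Thus $\tn{m1_H}\le C\tn m$, and \eqref{whole} bounds the first
term of \eqref{runs}, written for $g$, by $C\tn m$. For the second term,
Lemma \ref{l:M}, (2), and \eqref{cut} give
\[
N_g'(m1_{I_j})\le12|c_j|N'_g(I_j)\le C|c_j|\bigl(N_f(I_j)+w_f(\partial I_j)\bigr)
\le C\tn m .
\]
Hence $N_g(m)\le C\tn m$, and \eqref{Ng} follows by Remark \ref{r:step}.
\end{proof}

\begin{ex}
On $(1,\infty)$ let $f(s)=s^{-1}$ and $g(s)=s^{-1}h(\log s)$, where $h$ is
measurable and lies between two positive constants. By Theorem \ref{t:abs},
$\D^0_f=\D^0_g$ and $\D^{\es}_f=\D^{\es}_g$. We have $w_f(r)\asymp r\land1$ and
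\[
\int_1^\infty g[1_{[r,R)}]ds=\int_{\log r}^{\log R}h(y)dy+O(1)
\quad\text{for }1\le r<R .
\]
Conditions (1) and (2) of Theorem \ref{t:M1} hold. So $\D_f\subset\D_g$ if and
only if $h$ is the sum of a function of bounded variation and a function with
bounded primitive. This includes periodic $h$; compare Zhao (2026). For
$h(y)=2+\sin(y^\alpha)$ with $\alpha>0$, the inclusion holds if and only if
$\alpha\ge1$. Indeed, for $\alpha\ge1$ the primitive of $\sin(y^\alpha)$ is
bounded. For $\alpha<1$ the half-periods have lengths tending to $\infty$, and
the averages of $h$ over them do not converge.
\end{ex}

\section{Nonexistence of a general criterion}

A condition on $f$ formed from integrals by countably many limits, suprema,
and logical operations defines a Borel set of functions. If it also asks for
the existence of auxiliary objects in a standard Borel space, such as
$\beta_1,\beta_2$ above, it defines an analytic set. We show that no such
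condition describes the six inclusions of Section 4 in general.

Let $\N=\{1,2,\dots\}$, and let $\N^{<\N}$ be the set of finite sequences in
$\N$. Write $vj$ for the sequence $v$ followed by $j$. A {\em tree} is a
subset of $\N^{<\N}$ which contains the empty sequence $\emptyset$ and is
closed under taking initial segments. It is {\em well-founded} if it has no
infinite branch. The trees form a compact metrizable space in the product
topology. The well-founded trees form a complete coanalytic, hence
non-analytic, subset of it (Kechris (1995), Theorem 27.1).

\begin{thm}\label{t:no}
There are a positive, decreasing, bounded, integrable function $g$ on
$(0,\infty)$ and a continuous map $T\mapsto f_T$ from trees to
$L^2(0,\infty)$, with $f_T$ integrable and $0\le f_T\le1$, having the
following properties.

{\rm(i)} If $T$ is well-founded, then $\D^{\cc}_{f_T}\subset\D_g^0$.

{\rm(ii)} If $T$ is not well-founded, then $\D_{f_T}\not\subset\D_g^{\cc}$.

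\noindent Consequently, for each of the six inclusions of $\D_f$ or
$\D_f^{\cc}$ in $\D^0_g$, $\D_g$, or $\D_g^{\cc}$, the set of nonnegative
$f\in L^2(0,\infty)$ satisfying it is not analytic.
\end{thm}

\begin{proof}
{\it Step 1}. Enumerate the pairs $(v,n)\in\N^{<\N}\times\N$ by $i=1,2,\dots$,
so that the index of $(\emptyset,n)$ increases with $n$. In real variables
$x_i=x_{v,n}$ consider, for all $(v,n)$, the linear forms
\[
2^n(x_{v,n+1}-x_{v,n})\qquad\text{and}\qquad
x_{v,n}-2\sum_{j\le n,\ vj\in T}x_{vj,n}.
\]
List them as $\ell_1,\ell_2,\dots$ in an order independent of $T$.

Suppose that $T$ is well-founded and $\ell_j(x)\to0$. By the forms of the first
kind, there are $y_v$ with $|x_{v,n}-y_v|\le C2^{-n}$, uniformly in $v$. The
forms of the second kind then give
$y_v=2\lim_n\sum_{j\le n,\,vj\in T}y_{vj}$. So $y_v\ne0$ implies
$y_{vj}\ne0$ for some $vj\in T$. As there is no infinite branch,
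$y_\emptyset=0$, and
\begin{equation}\label{wf}
\sum_n|x_{\emptyset,n}|<\infty .
\end{equation}

Suppose instead that $T$ has an infinite branch. Put $x_{v,n}=2^{-l}$ if $v$
is the node of length $l$ on that branch, and $x_{v,n}=0$ otherwise. The only
forms not vanishing at $x$ are, for each $l$, finitely many with value
$2^{-l}$. Thus
\begin{equation}\label{if}
|x_i|\le1,\qquad x_{\emptyset,n}=1\ \text{ for all }n,\qquad\ell_j(x)\to0 .
\end{equation}

{\it Step 2}. We pass to forms with nonnegative coefficients. Each variable
occurs in at most four of the $\ell_j$. Let $B_i\ge1$ be the sum of the
absolute values of the coefficients of $x_i$ when $T$ is the full tree
$\N^{<\N}$. Introduce new variables $x_i'$. Obtain $P_j$ from $\ell_j$, and
$Q_j$ from $-\ell_j$, by replacing each term $-\alpha x_i$, $\alpha>0$, with
$\alpha x_i'$. Put $R_j=2^jB_j(x_j+x_j')$, and let $\Lambda_1,\Lambda_2,\dots$
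be the sequence $P_1,Q_1,R_1,P_2,Q_2,R_2,\dots$. The coefficients of $x_i$ in
all these forms add up to at most $(1+2^i)B_i$, and so do those of $x'_i$.

{\it Step 3}. Write $z_{2i-1}=x_i$, $z_{2i}=x_i'$, and
$\eta_{2i-1}=\eta_{2i}=4^{-i}/B_i$. Choose $t_1<t_2<\cdots$ such that
\[
t_l\ge1/\eta_l,\qquad(t_l/t_{l+1})^{1/2}\le2^{-l}(\eta_l\land\eta_{l+1}).
\]
To $m\in\M$ we associate the values $z_l=\eta_lm(t_l)$. Let us {\em represent}
a term $\alpha z_l$, $\alpha>0$, by an interval of length $\alpha\eta_lt_l$ on
which the integrand $f$ equals $1/t_l$. The integral of $f[m]$ over it is
$\alpha z_l$.

First let $T$ be the full tree. Take an integer $n_j$ at least $j$ times the
sum of the coefficients of $\Lambda_j$. Put side by side the intervals
representing the terms of $\Lambda_j/n_j$, and let the $j$th {\em block}
consist of $n_j$ consecutive copies of this arrangement. Placing the blocks in
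order from $0$ defines a function $F$. It is defined on all of $(0,\infty)$,
since the block of each $R_j$ has length at least $1$. We have $0\le F\le1$ and
$\int F\,ds\le2\sum_i(1+2^i)4^{-i}<\infty$.

For general $T$, obtain $f_T$ from $F$ by putting the value $0$ on the intervals
whose terms are absent for $T$. By dominated convergence $T\mapsto f_T$ is
continuous. The integral of $f_T[m]$ over the $j$th block is $\Lambda_j(z)$.

Define $g$ by placing in order the intervals representing
$x_{\emptyset,1},x_{\emptyset,2},\dots$. It is positive, decreasing, bounded,
and integrable on $(0,\infty)$. Because of the blocks of the $R_j$, we have
$\psi_g\le\psi_{f_T}$. As both integrands are integrable,
$E^{\cc}_{f_T}=E_{f_T}$ and $E_g^{\cc}=E_g$.

{\it Step 4}. Let $T$ be well-founded and $m\in E_{f_T}$. Then
$\Lambda_j(z)\to0$. In particular $B_i|x_i+x_i'|\le C2^{-i}$, so that
\[
\sum_j|P_j(z)-\ell_j(x)|\le\sum_iB_i|x_i+x_i'|<\infty .
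\]
Hence $\ell_j(x)\to0$, and $S_g(m)=\sum_n|x_{\emptyset,n}|<\infty$ by
\eqref{wf}. By \eqref{reduce} this proves (i).

Let $T$ have an infinite branch. Take $x$ as in \eqref{if} and $x'=-x$. Put
$u_0=0$, $u_l=(t_lt_{l+1})^{1/2}$, and $m=z_l/\eta_l$ on $[u_{l-1},u_l)$. The
nonzero values of $f_T$ are among the $1/t_j$, so
$w_{f_T}(u_l)\le(t_l/t_{l+1})^{1/2}\int F\,ds$. Hence $m\in V_{f_T}$. The
integrals of $f_T[m]$ over the blocks are
$\ell_1(x),-\ell_1(x),0,\ell_2(x),-\ell_2(x),0,\dots$. The integral over an
initial part of the $j$th block is at most $|\Lambda_j(z)|+1/j$ in absolute
value. So $m\in E_{f_T}$. But $\int g[m]ds=\sum_nx_{\emptyset,n}=\infty$, which
proves (ii). The last assertion holds because continuous preimages of analytic
sets are analytic.
\end{proof}

\section{Equalities among the four domains}

In this section $f$ is locally square-integrable, so that $E_f^{\es}=V_f$.
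Condition (M) is not assumed.

\begin{defn}
We say that {\em Condition} (H) holds if
\[
\int_r^R\frac{\psi_f(t)}{t^2}\,dt\le C\Bigl(\frac{\psi_f(r)}r+
\frac{\psi_f(R)}R\Bigr)\quad\text{for all }[r,R)\in\I .
\]
\end{defn}

By Lemma \ref{l:key} (i), (H) is equivalent to $S_f(I)\le Cw_f(\partial I)$ for
$I\in\I$. If $\psi_f$ is comparable to a power near $0$ and to a power near
$\infty$, then (H) says that neither exponent equals $1$.

\begin{lem}\label{l:H}
If\/ {\rm(H)} holds, then $V_f=E^0_f+\R\chi_0+\R\chi_\infty$. If\/ {\rm(H)}
fails, then $E_f/E^0_f$ has dimension at least $2$.
\end{lem}

\begin{proof}
Under (H), Lemma \ref{l:level} shows that the closure $Z$ of $\M_0$ in $V_f$
lies in $E^0_f$. Since $V_f$ is regular, $V_f=Z+\R\chi_0+\R\chi_\infty$.

If (H) fails, there are multiples $m_n$ of indicators such that
$\|m_n\|_f\le2^{-n}$ and $u_n=f[m_n]$ satisfies $\int|u_n|ds=1$. By Lemma
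\ref{l:key} (ii), $\int_K|u_n|ds\to0$ for every $K$. Fix $c\in(a,b)$. After
passing to a subsequence, we may assume two things. First, the vector
$(\int_a^cu_nds,\int_c^bu_nds)$ is within $2^{-n}$ of a fixed vector. Second,
there are compact intervals $\{c\}=K_0\subset K_1\subset\cdots$, exhausting
$(a,b)$, such that $\widetilde u_n=u_n1_{K_n\setminus K_{n-1}}$ satisfies
$\int|u_n-\widetilde u_n|ds\le2^{-n}$.

Let $c_n=(-1)^n(\alpha n^{-1}+\beta n^{-1/2})$ with $(\alpha,\beta)\ne(0,0)$,
and put $m=\sum_nc_nm_n\in V_f$. Then $f[m]$ differs from
$u=\sum_nc_n\widetilde u_n$ by an integrable function. The series
$\sum_nc_n\int_c^b\widetilde u_nds$ converges. For $q>c$ in
$K_n\setminus K_{n-1}$, its $(n-1)$th partial sum is within $|c_n|$ of
$\int_c^qu\,ds$. The same applies to the left of $c$, so $m\in E_f$. Since the
$\widetilde u_n$ have disjoint supports,
$\int|u|ds\ge\frac12\sum_n|c_n|=\infty$. Thus $m\notin E^0_f$.
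\end{proof}

\begin{thm}\label{t:eq}
{\rm(i)} $\D^0_f=\D_f$ if and only if\/ {\rm(H)} holds and every improperly
integrable linear combination of $f1_{\{|f|>1\}}$ and $f1_{\{|f|\le1\}}$ is
integrable.

{\rm(ii)} $\D_f=\D_f^{\cc}$ if and only if $f$ is improperly integrable.

{\rm(iii)} $\D_f^{\cc}=\D_f^{\es}$ if and only if $N_f(I)\le Cw_f(\partial I)$
for all $I\in\I$ and $f1_{\{|f|\le1\}}-\theta f$ is improperly integrable for
some $\theta\in\R$.

{\rm(iv)} The equalities $\D^0_f=\D^{\cc}_f$ and $\D_f^0=\D_f^{\es}$ are
equivalent. They hold if and only if\/ {\rm(H)} holds and $f$ is integrable.
\end{thm}

\begin{proof}
By \eqref{reduce} we may compare the spaces $E^*_f$ instead of the domains.
Then (i) follows from Lemma \ref{l:H}. Assertion (ii), whose ``if'' part is
Corollary 3.8 of Sato (2007), follows from $E^{\cc}_f=E_f+\R$. Assertion (iii)
is Theorem \ref{t:es} with $g=f$, since $\chi_0+\chi_\infty=1\in E^{\cc}_f$.
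If $E^0_f=E_f^{\cc}$, then $1\in E^0_f$, and (H) holds by (i). Conversely, if
$f$ is integrable and (H) holds, then $V_f=E_f^0$ by Lemma \ref{l:H}.
\end{proof}

\begin{cor}
Of the eight patterns of equalities and strict inclusions in \eqref{chain},
the pattern $\D_f^0=\D_f=\D_f^{\cc}\neq\D_f^{\es}$ never occurs for locally
square-integrable $f$. All the other seven occur.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{t:eq} (iv). The second follows on applying
(i)--(iii) to the functions below. The last column shows the three relations
of \eqref{chain} in order.
\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccc}
$f(s)$ & $(a,b)$ & order of $w_f$ at $0$ & at $\infty$ & pattern\\ \hline
$1$ & $(0,1)$ & $r$ & $r^{-1}$ & $=,\ =,\ =$\\
$s^{-2/3}$ & $(1,\infty)$ & $r$ & $r^{1/2}$ & $=,\ \neq,\ =$\\
$s^{-2}\lor s^{-2/3}$ & $(0,\infty)$ & $r^{-1/2}$ & $r^{1/2}$ & $=,\ \neq,\ \neq$\\
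$(-1)^{\lfloor s\rfloor}s^{-1}$ & $(1,\infty)$ & $r$ & $1$ & $\neq,\ =,\ =$\\
$s^{-1}(\log s)^{-2}$ & $(e,\infty)$ & $r$ & $(\log r)^{-2}$ & $\neq,\ =,\ \neq$\\
$(-1)^{\lfloor\log s\rfloor}s^{-1}$ & $(1,\infty)$ & $r$ & $1$ & $\neq,\ \neq,\ =$\\
$s^{-1}$ & $(1,\infty)$ & $r$ & $1$ & $\neq,\ \neq,\ \neq$
\end{tabular}
\smallskip
\end{center}
Condition (H) holds exactly in the first three rows. For the positive
functions $N_f(I)=S_f(I)$, and for the two oscillating ones $N_f(I)\le1$, with
$N_f(I)=0$ when $I\subset(0,1)$.
\end{proof}

\section{When the $\tau$-measure determines $\Phi_f$}

The $\tau$-measure of $f$ is $\tau(B)=\int_a^b1_B(f(s))ds$. Fix the
$\tau$-measure $\tau$ of some locally square-integrable function. Let
$\mathcal F$ be the class of all locally square-integrable functions, on
arbitrary open intervals, having this $\tau$-measure. For $f\in\mathcal F$ we
have $\psi_f(r)=\int(r^2u^2\land1)\tau(du)$. So Condition (H), the spaces
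$V=V_f$ and $E^0=E_f^0$, and the domains $\D^0_f$ and $\D_f^{\es}$ depend only
on $\tau$. For these two domains this is in Theorem 7.2 of Sato (2007). The
next theorem deals with the other two, and with the mapping itself.

\begin{thm}\label{t:tau}
{\rm(i)} The following statements are equivalent.

{\rm(a)}\quad $\D_f$ is the same for all $f\in\mathcal F$.

{\rm(b)}\quad $\Phi_f(\mu)=\Phi_g(\mu)$ whenever $f,g\in\mathcal F$ and
$\mu\in\D_f\cap\D_g$.

{\rm(c)}\quad $\D_f=\D_f^0$ for all $f\in\mathcal F$.

{\rm(d)}\quad Condition {\rm(H)} holds, and $\int_B|u|\tau(du)=\infty$ for at
most one of the four sets $B=(-\infty,-1)$, $[-1,0)$, $(0,1]$, $(1,\infty)$.

{\rm(ii)} The domain $\D_f^{\cc}$ is the same for all $f\in\mathcal F$ if and
only if\/ {\rm(H)} holds and at least one of $\int_{|u|\le1}|u|\tau(du)$ and
$\int_{|u|>1}|u|\tau(du)$ is finite.
\end{thm}

The proof uses rearrangement of series, as does the counterexample in
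Proposition 7.3 of Sato (2007). Call $m\in V$ {\em indefinite} if neither the
positive nor the negative part of $f[m]$ is integrable. This does not depend
on $f\in\mathcal F$.

\begin{lem}\label{l:re}
Let $m\in V$.

{\rm(i)} If $m$ is indefinite and $y\in(-\infty,\infty]$, then there is
$g\in\mathcal F$ such that $\int_p^qg[m]ds\to y$ as $p\downarrow a'$,
$q\uparrow b'$.

{\rm(ii)} If $m\notin E^0+\R$, then $m\notin E^{\cc}_g$ for some
$g\in\mathcal F$.
\end{lem}

\begin{proof}
Fix $f\in\mathcal F$. Partition $(a,b)$ into a sequence of intervals with
compact closures in $(a,b)$. Divide each into finitely many pieces, and call
all the pieces $L_1,L_2,\dots$. If the divisions are fine enough, then
$\int_{L_n}|f[m]|ds\to0$, and each of $f[m]$ and $f$ differs by an integrable
function from the function equal to its average on each $L_n$. Put
$x_n=\int_{L_n}f[m]ds$ and $y_n=\int_{L_n}f\,ds$. Placing the $L_n$ end to end
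from $0$ in any order, and carrying $f$ along, gives a member $g$ of
$\mathcal F$.

(i) Here $\sum_nx_n^+=\sum_nx_n^-=\infty$ and $x_n\to0$. By Riemann's theorem,
some ordering has sum $y$. As $\int_{L_n}|f[m]|ds\to0$, the corresponding $g$
has the required property.

(ii) Here $\sum_n|x_n-\theta y_n|=\infty$ for every $\theta$. It suffices to
find an ordering for which $\sum_n(x_n-\theta y_n)$ diverges for every
$\theta$. If $\sum_n|y_n|<\infty$, take one for which $\sum_nx_n$ diverges.
Otherwise there are finite sets $F_j\subset\N$ with $\min F_j\to\infty$ and
$|\sum_{F_j}y_n|\ge1$, such that $\sum_{F_j}x_n/\sum_{F_j}y_n$ tends to some
$\theta_0\in[-\infty,\infty]$. If $\theta_0$ is finite, take also finite sets
$G_j$ with $\min G_j\to\infty$ and $|\sum_{G_j}(x_n-\theta_0y_n)|\ge1$.
Passing to subsequences, we may assume all these sets disjoint. Choose an
ordering in which each of them occupies consecutive places. The Cauchy
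criterion fails along the $F_j$ if $\theta\ne\theta_0$, and along the $G_j$ if
$\theta=\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tau}]
(i) By Theorem 3.10 of Sato (2007), the Gaussian part and the L\'evy measure
of $\Phi_f(\mu)$ depend only on $\mu$ and $\tau$, and its location parameter is
the improper integral of $\Gamma$. By \eqref{Gamma}, this parameter is
$\int\rho_\nu\,d\tau$ plus the improper integral of $f[m_\mu]$. When
$\mu\in\D^0_f$, the latter is also an integral with respect to $\tau$. Thus (c)
implies (a) and (b).

Every element of $E_f\setminus E^0$ is indefinite. By Lemma \ref{l:re} (i), it
follows that (c) holds if and only if $V$ has no indefinite element. If $m$ is
indefinite, take $\mu$ as in Proposition \ref{p:red} (ii). Lemma \ref{l:re}
(i) with $y=0,1,\infty$ shows that (a) and (b) both fail.

If (H) fails, an indefinite element exists by Lemma \ref{l:H}. If (H) holds,
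the same lemma shows that one exists if and only if some
$\alpha\chi_0+\beta\chi_\infty$ is indefinite. The signs of $\alpha$ and $\beta$
being at our disposal, this happens exactly when at least two of the four
integrals in (d) are infinite. So (c) and (d) are equivalent.

(ii) We have $E_g^{\cc}=E_g+\R\supset E^0+\R$. By Lemma \ref{l:re} (ii) and
\eqref{reduce}, the domains $\D^{\cc}_g$ coincide if and only if
\begin{equation}\label{last}
E_g\subset E^0+\R\quad\text{for all }g\in\mathcal F.
\end{equation}
If (H) fails, then \eqref{last} fails by Lemma \ref{l:H}. If both integrals are
infinite, then one of $\chi_0\pm2\chi_\infty$ is indefinite and neither lies in
$E^0+\R$. So \eqref{last} fails by Lemma \ref{l:re} (i). If (H) holds and one
integral is finite, then $\chi_0$ or $\chi_\infty$ lies in $E^0$. Lemma
\ref{l:H} gives $V=E^0+\R$, and \eqref{last} holds.
\end{proof}

\begin{ex}
The $\tau$-measure of $f(s)=s^{-2/3}$ on $(1,\infty)$ determines $\Phi_f$ and
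all four domains, although $f$ is not integrable. The $\tau$-measure of
$f(s)=s^{-1}(\log s)^{-2}$ on $(e,\infty)$ determines neither $\D_f$, nor
$\D_f^{\cc}$, nor the values of $\Phi_f$, although $f$ is positive, bounded,
and integrable.
\end{ex}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{2pt}}
\item I. B\'ar\'any and V. S. Grinberg (1981). On some combinatorial questions
in finite-dimensional spaces. {\it Linear Algebra Appl.} {\bf 41}, 1--9.
\item O. E. Barndorff-Nielsen, J. Rosi\'nski, and S. Thorbj\o rnsen (2008).
General $\Upsilon$-transformations. {\it ALEA} {\bf 4}, 131--165.
\item A. S. Kechris (1995). {\it Classical Descriptive Set Theory}. Springer,
New York.
\item V. G. Maz'ya (1985). {\it Sobolev Spaces}. Springer, Berlin.
\item K. Sato (2006a). Two families of improper stochastic integrals with
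respect to L\'evy processes. {\it ALEA} {\bf 1}, 47--87.
\item K. Sato (2006b). Monotonicity and non-monotonicity of domains of
stochastic integral operators. {\it Probab. Math. Statist.} {\bf 26}, 23--39.
arXiv:math/0607288.
\item K. Sato (2007). Transformations of infinitely divisible distributions via
improper stochastic integrals. {\it ALEA} {\bf 3}, 67--110. arXiv:0707.0538.
\item K. Sato (2013). Inversions of infinitely divisible distributions and
conjugates of stochastic integral mappings. {\it J. Theoret. Probab.}
{\bf 26}, 901--931. arXiv:1204.1861.
\item A. Wilansky (1984). {\it Summability through Functional Analysis}.
North-Holland, Amsterdam.
\item G. Zhao (2026). Stochastic operator algebras: intrinsic cumulant
geometry. arXiv:2606.29292.
\end{list}}

\end{document}
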